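\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\vp}{\varphi}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\frA}{\mathfrak{A}}
\newcommand{\coH}{{\overline{H}}}
\newcommand{\ddt}{\frac{d}{dt}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Attractor Theorem\\
for the Quantum Zakharov Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

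\begin{abstract}
We give a short self-contained proof of I.~Chueshov's theorems on the
quantum Zakharov system in a bounded domain of dimension at most three.
The problem is globally well posed, and with damping it has a compact,
finite dimensional global attractor. This attractor also attracts
semi-strong solutions in their own topology. Its trajectories are
$C^\infty$ in time, and in space if the loads are smooth.
The main point is that the linearized equation contracts, up to a weaker
norm of the initial data, already in the phase space of weak solutions.
This one linear estimate gives the existence of the attractor, its
finite dimension and its smoothness of every order.
\end{abstract}

\section*{Introduction}

Let $\Om\subset\R^d$, $d\le3$, be a bounded domain with $C^\infty$
boundary. We study the system
\begin{equation}\label{QZ}
\left\{\begin{array}{l}
n_{tt}-\Delta\left(n+|E|^2\right)+h^2\Delta^2n+\alpha n_t=f(x),\\[2mm]
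iE_t+\Delta E-h^2\Delta^2E+i\ga E-nE=g(x),
\end{array}\right.
\qquad x\in\Om,\ t>0,
\end{equation}
with $n=\Delta n=0$ and $E=\Delta E=0$ on $\partial\Om$.
The functions $n,f$ are real, $E,g$ are complex, $h>0$ and
$\alpha,\ga\ge0$.

For $h=0$ these are Zakharov's equations for Langmuir waves \cite{Zak},
with damping and loads added. The fourth order terms are a quantum
correction, derived in \cite{GHOG} for $d=1$. Models in higher
dimensions and the arrest of collapse are discussed in \cite{HS,SSS},
and the Cauchy problem in the whole space in \cite{GZG,JLS}.
In a bounded domain Chueshov \cite{Chu} proved global well-posedness
and, for $\alpha,\ga>0$, the existence of a smooth finite dimensional
global attractor. Dimension estimates based on Lyapunov exponents were
later given in \cite{LG}. We know of no proof of the full attractor
theorem other than that of \cite{Chu}.

Our aim is a simpler proof. In \cite{Chu} a splitting of solutions
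produces an attractor for weak solutions. A stabilizability estimate is
then proved in a smaller phase space, and abstract theorems of \cite{CL}
with the method of short trajectories give a second, finite dimensional
attractor there. The two attractors are identified, and smoothness is
derived from a further family of higher order stabilizability estimates.

We replace this scheme by one estimate for a linear equation
(Proposition~\ref{pr:key}), which holds at the regularity of weak
solutions. If $(m;w)$ is the difference of two such solutions, the energy
balance for $w$ contains the pairing of $E_t$ with $mw$, where $E_t$ is
bounded only in a space of order $-2$. The algebra property of $H^2(\Om)$
bounds this term by the full energy of the difference, and in \cite{Chu}
this is used to prove Lipschitz continuity. But the term is of lower
order, because no summand of $\Delta(mw)$ carries two derivatives on both
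factors. Moreover, the linear equation is well posed in a weaker norm, so
lower order terms are controlled by a weak norm of the \emph{initial}
difference. A covering argument in the phase space itself then gives the
attractor and its dimension together. Since the nonlinearity is
quadratic, the same estimate applies to all time derivatives. We need no
splitting, second attractor, space of trajectories or abstract theorem on
attractors. For completeness we also prove well-posedness, by the
contraction principle instead of Galerkin approximations.

The surrounding ideas are known. The energy identities and the Lyapunov
function of Section~\ref{s:wp} are those of \cite{Chu}, and so is the
elliptic bootstrap of Section~\ref{s:space}; we prove them anew.
Energy forms with lower order remainders were used for linearized damped
Schr\"odinger equations by Ghidaglia \cite{Gh}. Proposition~\ref{pr:key}
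is a quasi-stability inequality in the sense of Chueshov and Lasiecka
\cite{CL,CLbook}, of the shape known in ergodic theory as a
Lasota--Yorke inequality. The covering argument and the use of time
shifts are standard in the theory of quasi-stability; see \cite{CS} for
the history of the former and \cite{GT} for earlier work on smoothness
of attractors.

Section~\ref{s:main} contains the statements. Well-posedness is proved in
Section~\ref{s:wp} and the attractor theorem in Section~\ref{s:attr}.

\section{Statements of the main results}\label{s:main}

Let $A=-\Delta$ with domain $(H^2\cap H^1_0)(\Om)$ in $H=L_2(\Om)$, and
let $P_N$ be the orthogonal projector onto the span of its first $N$
eigenfunctions. We denote by $H_s$, $s\in\R$, the real Hilbert scale with
norms $\|u\|_s=\|A^{s/2}u\|$ and inner products $(\cdot,\cdot)_s$, and by
$\coH_s$ the complex one. The inner product $(\cdot,\cdot)$ of $\coH$ is
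linear in the first argument, and the same symbol denotes the pairing of
$\coH_{-s}$ with $\coH_s$. We put
\[
L=A+h^2A^2,\qquad \cH=H\times H_2\times\coH_2,\qquad
\cH_*=H\times H_2\times\coH_4 .
\]
The initial boundary value problem for \eqref{QZ} reads
\begin{gather}
n_{tt}+\alpha n_t+Ln=f-A|E|^2,\label{eq-n}\\
i(E_t+\ga E)=LE+nE+g,\label{eq-E}\\
U(0)=Y=(n_1;n_0;E_0),\quad\mbox{where}\quad U=(n_t;n;E).\label{eq-0}
\end{gather}

\begin{definition}
We call $U\in L_\infty(0,T;\cH)$ a \emph{weak solution} on $[0,T]$ if
\eqref{eq-n} and \eqref{eq-E} hold as equalities of $\coH_{-2}$-valued
distributions in $t$, and \eqref{eq-0} holds.
\end{definition}

The next two statements are Theorems 1.2 and 1.3 of \cite{Chu}.
We write the energy relations in differential form.\footnote{We also
correct two misprints in the arXiv text of \cite{Chu}: $n_0$ and $n_1$
are interchanged in the initial conditions, and the factor $E$ is missing
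from the last term of \eqref{en2}.}

\begin{theorem}\label{th:wp}
Let $h>0$, $\alpha,\ga\ge0$, $f\in H$ and $g\in\coH$. For all $Y\in\cH$
and $T>0$ there is exactly one weak solution $U(t)=S_tY$ on $[0,T]$.
It satisfies $U\in C([0,T];\cH)$, $E_t\in C([0,T];\coH_{-2})$ and
\begin{equation}\label{mass}
\|E(t)\|\le e^{-\ga t}\|E_0\|+e_\ga(t)\|g\|,\qquad
e_\ga(t)=\int_0^te^{-\ga\tau}d\tau .
\end{equation}
Moreover:
\begin{enumerate}
\item[{\bf(1)}] $\|S_tY^1-S_tY^2\|_\cH\le C_{T,R}\|Y^1-Y^2\|_\cH$
whenever $0\le t\le T$ and $\|Y^j\|_\cH\le R$.
\item[{\bf(2)}] The functions
\begin{align*}
V_0&=\tfrac12\left[\|n_t\|_{-1}^2+\|n\|^2+h^2\|n\|_1^2\right]-(f,n)_{-1},\\
V_1&=(LE,E)+(n,|E|^2)+2\Re(g,E)
\end{align*}
are $C^1$ in $t$, and
\begin{equation}\label{en1}
\ddt(V_0+V_1)+\alpha\|n_t\|_{-1}^2+2\ga V_1=2\ga\Re(g,E).
\end{equation}
\item[{\bf(3)}] If $Y\in\cH_*$, the solution is \emph{semi-strong}:
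$U\in C([0,T];\cH_*)$ and $E_t\in C([0,T];\coH)$, with
$E_t(0)=E_1\equiv-i(LE_0+n_0E_0-i\ga E_0+g)$.
Statement {\bf(1)} holds with $\cH_*$ in place of $\cH$. With
$\cE_f=\frac12[\|n_t\|^2+(Ln,n)]-(f,n)$, the function
$\cE_f+\|E_t\|^2$ is $C^1$ and
\begin{multline}\label{en2}
\ddt\left(\cE_f+\|E_t\|^2\right)+\alpha\|n_t\|^2+2\ga\|E_t\|^2\\
=2(n_t,|\nabla E|^2)+2\Re(n_tE,iE_t+\Delta E).
\end{multline}
\end{enumerate}
\end{theorem}

By a \emph{global attractor} of $S_t$ in a space $X$ we mean a closed
bounded set $\frA\subset X$ such that $S_t\frA=\frA$ for $t\ge0$ and
$\sup_{Y\in\sD}\dist_X(S_tY,\frA)\to0$ as $t\to\infty$ for each bounded
$\sD\subset X$. The main theorem is the following.

\begin{theorem}\label{th:attr}
Let $h,\alpha,\ga>0$, $f\in H$ and $g\in\coH$. Then $S_t$ has a compact
global attractor $\frA$ in $\cH$, and:
\begin{enumerate}
\item[{\bf(1)}] $\frA$ has finite fractal dimension.
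\item[{\bf(2)}] $\frA$ is bounded in $H_2\times H_4\times\coH_4$.
\item[{\bf(3)}] $\frA$ is the global attractor of $S_t$ in $\cH_*$ as
well. It is compact and of finite fractal dimension in that space.
\item[{\bf(4)}] Every full trajectory $U(t)$, $t\in\R$, in $\frA$
satisfies $(n;E)\in C^\infty(\R;H_4\times\coH_4)$ and
\[
\sup_{t\in\R}\left\{\|\partial_t^kn\|_4^2+\|\partial_t^kE\|_4^2\right\}
\le R_k,\qquad k\ge0 .
\]
\item[{\bf(5)}] If $f,g\in C^\infty(\overline\Om)$, then all components
of the elements of $\frA$ belong to $C^\infty(\overline\Om)$, and on
every full trajectory in $\frA$
\[
\sup_{\overline\Om\times\R}
\left\{|\nabla_x^l\partial_t^kn|+|\nabla_x^l\partial_t^kE|\right\}
\le R_{kl},\qquad k,l\ge0 .
\]
\end{enumerate}
The constants $R_k$ and $R_{kl}$ do not depend on the trajectory.
\end{theorem}

We use the following classical facts for $d\le3$; see \cite{LM,Tri}.
\begin{itemize}
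\item \emph{Sobolev embeddings.}
$H_{7/4}\subset H^{7/4}(\Om)\subset L_\infty(\Om)\cap W^1_4(\Om)$.
For integers $k\ge2$ the space $H^k(\Om)$ is a Banach algebra embedded in
$C^{k-2}(\overline\Om)$.
\item \emph{Interpolation.} The embeddings $H_s\subset H_r$, $s>r$, are
compact, and
$\|u\|_{\theta r+(1-\theta)s}\le\|u\|_r^\theta\|u\|_s^{1-\theta}$ for
$0\le\theta\le1$.
\item \emph{Elliptic regularity.} $L^{-1}=A^{-1}(1+h^2A)^{-1}$ is bounded
from $H^k(\Om)$ to $H^{k+4}(\Om)$ for integers $k\ge0$.
\end{itemize}
All constants may depend on $\Om,h,\alpha,\ga,f,g$.

\section{Proof of Theorem~\ref{th:wp}}\label{s:wp}

\subsection{Products and the abstract equation}

If $u,v\in\coH_2$, then $uv\in\coH_2$ and
$\Delta(uv)=v\Delta u+2\nabla u\cdot\nabla v+u\Delta v$. The Sobolev
embeddings therefore give the familiar Moser type inequality
\begin{equation}\label{tame}
\|uv\|_2\le C\left(\|u\|_2\|v\|_{7/4}+\|u\|_{7/4}\|v\|_2\right).
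\end{equation}
We also have
\begin{equation}\label{prod}
\|uv\|_s\le C\|u\|_2\|v\|_s,\qquad s=2,0,-2,
\end{equation}
where for $s=-2$ the product is defined and estimated by duality. Let
\[
\sC=C([0,T];\coH_2)\cap C^1([0,T];\coH_{-2}).
\]
Difference quotients and \eqref{prod} show that $uv\in\sC$ and
$(u,v)\in C^1[0,T]$ for $u,v\in\sC$, and that both are differentiated by
the Leibniz rule.

Let $X_s=H_{s-2}\times H_s\times\coH_s$, with Hilbert norm $|\cdot|_s$.
Thus $X_2=\cH$. For $U=(p;n;E)$ and $Z=(q;m;w)$ we set
\begin{gather*}
\cA U=(-\alpha p-Ln;\;p;\;-iLE-\ga E),\qquad F=(f;\,0;\,-ig),\\
B(U,Z)=\big(-2A\Re(\overline Ew);\;0;\;-i(nw+mE)\big).
\end{gather*}
Then \eqref{eq-n} and \eqref{eq-E} become
\begin{equation}\label{abs}
U_t=\cA U+\tfrac12B(U,U)+F .
\end{equation}
The operator $\cA:X_2\to X_{-2}$ is bounded. The map $B$ is symmetric and
real bilinear, and by \eqref{prod}
\begin{equation}\label{B}
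|B(U,Z)|_s\le C|U|_2|Z|_s,\qquad s=\pm2 .
\end{equation}

\subsection{Related linear problems}

The equation $U_t=\cA U$ is a separate system of ordinary differential
equations for each eigenmode of $A$. On finite sums of modes
$\|E(t)\|_2=e^{-\ga t}\|E(0)\|_2$ and
\[
\ddt\left[\tfrac12\|n_t\|^2+\tfrac12\|n_t+\alpha n\|^2+(Ln,n)\right]
=-\alpha\left[\|n_t\|^2+(Ln,n)\right].
\]
Both brackets are equivalent to $\|n_t\|^2+\|n\|_2^2$, and $\cA$ commutes
with the powers of $A$. Hence we obtain a $C_0$-semigroup on every $X_s$
with
\begin{equation}\label{semi}
|e^{t\cA}Y|_s\le Ce^{-\om t}|Y|_s ,
\end{equation}
where $0\le\om\le\ga$, and $\om>0$ if $\alpha,\ga>0$.

For $Z,G\in L_\infty(0,T;X_2)$ the equation $Z_t=\cA Z+G$ is equivalent
to Duhamel's formula, as one sees mode by mode. In particular it implies
$Z\in C([0,T];X_2)$. Now let $M\in L_\infty(0,T;X_2)$ with $|M|_2\le R$.
By \eqref{B}, Picard iteration and Gronwall's lemma, the equation
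\begin{equation}\label{lin}
Z_t=\cA Z+B(M,Z)+G
\end{equation}
has a unique solution in $L_\infty(0,T;X_2)$ for each $Z(0)\in X_2$. This
solution is continuous, and
\begin{equation}\label{gron}
\max_{[0,T]}|Z|_s\le
C_{T,R}\left(|Z(0)|_s+\|G\|_{L_\infty(0,T;X_s)}\right),\qquad s=\pm2 .
\end{equation}
Equation \eqref{lin} governs differences. If $U^1$ and $U^2$ solve
\eqref{abs}, then
\begin{equation}\label{mid}
Z=U^1-U^2\quad\mbox{solves \eqref{lin} with}\quad
M=\tfrac12(U^1+U^2),\quad G=0 .
\end{equation}

\begin{lemma}\label{le:schr}
Let $a\in C([0,T];H_2)$, $\vp\in C([0,T];\coH)$ and
$u\in C([0,T];\coH_{-2})$ satisfy, in $\coH_{-6}$,
\begin{equation}\label{schr}
i(u_t+\ga u)=Lu+au+\vp .
\end{equation}
{\rm(a)} If $u(0)\in\coH$, then $u\in C([0,T];\coH)$ and
$\ddt\|u\|^2+2\ga\|u\|^2=2\Im(\vp,u)$. Consequently
\begin{equation}\label{L2}
\|u(t)\|\le e^{-\ga t}\|u(0)\|+e_\ga(t)\max_{[0,t]}\|\vp\| .
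\end{equation}
{\rm(b)} Let $a,u\in\sC$, and let $\vp$ belong to $\sC$ or be independent
of $t$. Then $W=(Lu,u)+(a,|u|^2)+2\Re(\vp,u)$ is $C^1$ and
\begin{equation}\label{W}
W_t+2\ga W=(a_t,|u|^2)+2\Re(\vp_t+\ga\vp,u).
\end{equation}
\end{lemma}

\begin{proof}
(a) By \eqref{prod} the Volterra equation
\[
u(t)=e^{-(iL+\ga)t}u(0)-i\int_0^te^{-(iL+\ga)(t-\tau)}(au+\vp)\,d\tau
\]
is uniquely solvable in $C([0,T];\coH_s)$ both for $s=-2$ and for $s=0$.
Hence $u\in C([0,T];\coH)$. We pair \eqref{schr} with $2P_Nu$, take the
imaginary part, integrate in $t$ and let $N\to\infty$. This gives the
identity, because $(Lu,P_Nu)$ and $(au,u)$ are real.

(b) We pair \eqref{schr} with $2P_N(u_t+\ga u)$ and take the real part:
\begin{multline*}
\ddt\left[(Lu,P_Nu)+2\Re(\vp,P_Nu)\right]\\
=2\Re(\vp_t,P_Nu)-2\Re(au,P_Nu_t)-2\ga\Re(Lu+au+\vp,P_Nu).
\end{multline*}
Each pairing is between continuous functions with values in $\coH_2$ and
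$\coH_{-2}$, so we may let $N\to\infty$ in the integrated identity. It
remains to add $\ddt(a,|u|^2)=(a_t,|u|^2)+2\Re(au,u_t)$.
\end{proof}

\subsection{Local existence and uniqueness}

The vector $U_\circ=(0;L^{-1}f;-(L-i\ga)^{-1}g)\in X_2$ satisfies
$\cA U_\circ=-F$. So weak solutions are exactly the solutions in
$C([0,T];X_2)$ of
\[
U(t)=U_\circ+e^{t\cA}(Y-U_\circ)
+\frac12\int_0^te^{(t-\tau)\cA}B(U,U)\,d\tau .
\]
By \eqref{B} and \eqref{semi} the contraction principle gives a solution
on an interval whose length depends only on a bound for $|Y|_2$.
Uniqueness follows from \eqref{mid} and \eqref{gron}. By \eqref{abs} we
have $U\in C^1([0,T];X_{-2})$, and so $n,E\in\sC$.

\subsection{Energy balance and global existence}

Lemma~\ref{le:schr} with $u=E$, $a=n$, $\vp=g$ gives \eqref{mass} and
\[
\ddt V_1+2\ga V_1=(n_t,|E|^2)+2\ga\Re(g,E).
\]
Let $J=(n_t,n)_{-1}+\frac\alpha2\|n\|_{-1}^2$. Pairing \eqref{eq-n} with
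$P_NA^{-1}n_t$, $P_NA^{-1}n$ and $P_Nn_t$, and letting $N\to\infty$ as
above, we get
\begin{align}
\ddt V_0&=-\alpha\|n_t\|_{-1}^2-(n_t,|E|^2),\notag\\
\ddt J&=\|n_t\|_{-1}^2-\|n\|^2-h^2\|n\|_1^2-(n,|E|^2)+(f,n)_{-1},
\label{J}\\
\ddt\cE_f&=-\alpha\|n_t\|^2+(n_t,\Delta|E|^2).\label{Ef}
\end{align}
The identities for $V_0$ and $V_1$ add up to \eqref{en1}.

Put $\Lambda=V_0+V_1+\frac\alpha2J$ and
$D=\|n_t\|_{-1}^2+\|n\|^2+h^2\|n\|_1^2+(LE,E)$. By \eqref{en1} and
\eqref{J},
\begin{align*}
\Lambda&=\tfrac14\|n_t\|_{-1}^2+\tfrac14\|n_t+\alpha n\|_{-1}^2
+\tfrac12\left[\|n\|^2+h^2\|n\|_1^2\right]+(LE,E)+r_1,\\
\Lambda_t&=-\tfrac\alpha2\left[\|n_t\|_{-1}^2+\|n\|^2+h^2\|n\|_1^2\right]
-2\ga(LE,E)+r_2,
\end{align*}
where $r_1,r_2$ are fixed linear combinations of $(n,|E|^2)$,
$(f,n)_{-1}$ and $\Re(g,E)$. As long as $\|E\|\le\rho$,
\[
|(n,|E|^2)|\le C\|n\|\,\|E\|\,\|E\|_{7/4}
\le C\rho^{9/8}\|n\|\,\|E\|_2^{7/8},
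\]
and so $|r_j|\le C_\rho(1+D^{15/16})$. With
$\mu=\min\{\alpha/2,2\ga\}\ge0$ this gives
\begin{equation}\label{lyap}
\tfrac18D-C_\rho\le\Lambda\le CD+C_\rho,\qquad
\Lambda_t\le-\mu D+C_\rho(1+D^{15/16}).
\end{equation}
In addition, Duhamel's formula for \eqref{eq-n} yields, for $t\ge s$,
\begin{equation}\label{duh}
\|n_t(t)\|+\|n(t)\|_2\le Ce^{-\om(t-s)}|U(s)|_2
+C\int_s^te^{-\om(t-\tau)}\left(1+\|E\|_2^2\right)d\tau .
\end{equation}

Let $|Y|_2\le R$ and $t\le T$. While the solution exists, \eqref{mass}
bounds $\|E\|$. Then \eqref{lyap} and Gronwall's lemma bound $D$, and
hence $\|E\|_2$. Finally \eqref{duh} gives
\begin{equation}\label{apr}
|U(t)|_2\le C_{T,R}.
\end{equation}
Thus the solution is global, and statement (1) follows from \eqref{mid}
and \eqref{gron}.

\subsection{Semi-strong solutions}

Let $Y\in\cH_*$. Since $n,E\in\sC$, we may differentiate \eqref{eq-E}.
The function $u=E_t$ solves \eqref{schr} with $a=n$, $\vp=n_tE$ and
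$u(0)=E_1\in\coH$. By Lemma~\ref{le:schr}(a), $E_t\in C([0,T];\coH)$.
Solving \eqref{eq-E} for $LE$ and using \eqref{L2}, we obtain
$E\in C([0,T];\coH_4)$ and
\begin{equation}\label{E4}
\|E(t)\|_4\le Ce^{-\ga t}\|E_1\|
+C(1+e_\ga(t))\Big(1+\max_{[0,t]}|U|_2^2\Big).
\end{equation}
Relation \eqref{en2} is the sum of \eqref{Ef} and the identity in
Lemma~\ref{le:schr}(a), because
$\Delta|E|^2=2|\nabla E|^2+2\Re(E\Delta\overline E)$.

Now let $\|Y^j\|_{\cH_*}\le R$ and $Z(t)=S_tY^1-S_tY^2=(m_t;m;w)$. On
$[0,T]$ equation \eqref{eq-E} gives
\begin{equation}\label{ell}
\|Lw-iw_t\|\le C_{T,R}|Z|_2 .
\end{equation}
The function $u=w_t$ solves \eqref{schr} with $a=n^1$ and
$\vp=mE^2_t+m_tE^1+n^2_tw$, where superscripts label the solutions. By
\eqref{apr} and \eqref{E4}, $\|\vp\|\le C_{T,R}|Z|_2$. Hence \eqref{L2},
\eqref{ell} and statement (1) imply
\begin{equation}\label{star}
\|Z(t)\|_{\cH_*}\le Ce^{-\ga t}\|Z(0)\|_{\cH_*}+C_{T,R}|Z(0)|_2,
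\qquad 0\le t\le T,
\end{equation}
with $C$ independent of $T$ and $R$. This contains the Lipschitz property
in $\cH_*$, and Theorem~\ref{th:wp} is proved.

\section{Global attractor}\label{s:attr}

From now on $\alpha,\ga>0$, so that $\mu,\om>0$. We first find an
absorbing set and prove the linear estimate. The remaining subsections
deduce Theorem~\ref{th:attr} from it.

\subsection{Dissipativity}

Let $Y$ range over a bounded set $\sD\subset\cH$. In this paragraph the
times $t_1\le t_2\le t_3$ depend on $\sD$ and the constants do not. By
\eqref{mass}, $\|E\|\le1+\|g\|/\ga$ for $t\ge t_1$. For these $t$,
\eqref{lyap} gives $\Lambda_t\le-c\Lambda+C$ with $c>0$. In view of
\eqref{apr} it follows that $\|E\|_2\le C$ for $t\ge t_2$. Then
\eqref{duh} with $s=t_2$ gives $|U|_2\le R_\circ$ for $t\ge t_3$. Thus
\[
\sB=\{Y\in\cH:\ |S_tY|_2\le R_\circ\ \mbox{for all}\ t\ge0\}
\]
is a closed, bounded, forward invariant set which absorbs every bounded
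set.

\subsection{Stabilizability estimate in $\cH$}

\begin{proposition}\label{pr:key}
For every $R>0$ there are $T,K>0$ with the following property. Let
\begin{equation}\label{coef}
M\in C([0,T];X_2)\cap C^1([0,T];X_{-2}),\qquad |M|_2+|M_t|_{-2}\le R,
\end{equation}
and let $Z,G\in L_\infty(0,T;X_2)$ satisfy \eqref{lin}. Then
\begin{equation}\label{key}
|Z(T)|_2\le\tfrac14|Z(0)|_2
+K\left(|Z(0)|_{-2}+\|G\|_{L_\infty(0,T;X_2)}\right).
\end{equation}
\end{proposition}

\begin{proof}
For any $T$, the solution with $Z(0)=0$ is estimated by \eqref{gron}. By
linearity we may therefore assume that $G=0$ and $|Z(0)|_2=1$. Put
$\eta=|Z(0)|_{-2}$. Constants below may depend on $R$, and only those
written $C_T$ depend on $T$. Interpolation and both cases of \eqref{gron}
give
\begin{equation}\label{low}
|Z|_2|Z|_{7/4}\le|Z|_2^{31/16}|Z|_{-2}^{1/16}\le C_T\eta^{1/16}
\quad\mbox{on}\quad[0,T].
\end{equation}
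With $M=(p;n;E)$ and $Z=(m_t;m;w)$, equation \eqref{lin} reads
\begin{equation}\label{mw}
m_{tt}+\alpha m_t+Lm=-2A\Re(\overline Ew),\qquad
i(w_t+\ga w)=Lw+nw+mE .
\end{equation}
All of $n,E,m,w$ lie in $\sC$. Lemma~\ref{le:schr}(b) with $u=w$, $a=n$
and $\vp=mE$ provides a function $W$ such that
\begin{align*}
W-(Lw,w)&=(n,|w|^2)+2\Re(E,mw),\\
W_t+2\ga W&=(n_t,|w|^2)+2\Re(E_t+\ga E,mw)+2\Re(m_tE,w).
\end{align*}
Both right-hand sides are at most $C|Z|_2|Z|_{7/4}$ in modulus. Indeed,
$n,E,n_t,E_t$ are bounded in $\coH_{-2}$ by \eqref{coef}, while
\eqref{tame} gives
\[
\big\||w|^2\big\|_2+\|mw\|_2\le C|Z|_2|Z|_{7/4};
\]
and the last term is at most $C\|m_t\|\,\|w\|$. We use \eqref{low} and
integrate the equation for $W$. This gives
$(Lw,w)\le Ce^{-2\ga t}+C_T\eta^{1/16}$, and so
\[
\|w(t)\|_2\le Ce^{-\ga t}+C_T\eta^{1/32},\qquad 0\le t\le T .
\]
The right-hand side of the first equation in \eqref{mw} has norm at most
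$C\|w\|_2$ in $H$. Since $\om\le\ga$, Duhamel's formula for that equation
and \eqref{semi} yield
\[
|Z(T)|_2\le C(1+T)e^{-\om T}+C_T\eta^{1/32}.
\]
We choose $T$ so that the first term is at most $\frac18$, and then $K$
so large that $C_T\eta^{1/32}\le\frac18+K\eta$ for all $\eta\ge0$.
\end{proof}

By \eqref{abs} all trajectories in $\sB$ satisfy \eqref{coef} with one
$R$, on every time interval. So does the half-sum of any two of them. We
fix the corresponding $T$ and $K$ for the rest of the paper.

\subsection{Compactness and finite dimension}

By \eqref{mid} and \eqref{key},
\begin{equation}\label{LY}
|S_TY^1-S_TY^2|_2\le\tfrac14|Y^1-Y^2|_2+K|Y^1-Y^2|_{-2},
\qquad Y^1,Y^2\in\sB .
\end{equation}
The closed unit ball of $X_2$ is precompact in $X_{-2}$. So it is covered
by a finite number $\nu$ of sets of $X_{-2}$-diameter at most $1/(4K)$.
By translation and scaling, any subset of $\sB$ of $X_2$-diameter at most
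$r$ splits into $\nu$ parts of $X_{-2}$-diameter at most $r/(4K)$. By
\eqref{LY}, $S_T$ maps each part onto a subset of $\sB$ of
$X_2$-diameter at most $r/2$. Induction gives, for $k\ge0$:
\begin{equation}\label{cover}
S_{kT}\sB\ \mbox{ is a union of $\nu^k$ sets of diameter at most }
2^{1-k}R_\circ\ \mbox{ in }\cH .
\end{equation}

The sets $S_t\sB$ decrease as $t$ grows. Let
$\frA=\bigcap_{t\ge0}\overline{S_t\sB}\subset\sB$. By \eqref{cover},
$\frA$ is compact and its fractal dimension is at most $\log_2\nu$.

The points of $\frA$ are exactly the limits of sequences $S_{t_j}Y_j$
with $Y_j\in\sB$ and $t_j\to\infty$. By \eqref{cover} every such sequence
is totally bounded, so it has a subsequence converging to a point of
$\frA$. Therefore $\frA$ is nonempty and attracts $\sB$, and hence every
bounded set. Continuity of $S_t$ gives $S_t\frA\subset\frA$. Conversely,
if $S_{t_j}Y_j\to Y$, then a subsequence of $S_{t_j-t}Y_j$ converges to
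some $Y'\in\frA$, and $S_tY'=Y$. Thus $\frA$ is the global attractor, and
statement (1) holds. By invariance, each point of $\frA$ lies on a full
trajectory in $\frA$.

\subsection{Smoothness in time}\label{s:time}

We write $[Z]_s$ for the norm in $L_\infty(\R;X_s)$. Suppose that $M$ is
the half-sum of two full trajectories in $\frA$ and that
$Z,G\in L_\infty(\R;X_2)$ satisfy \eqref{lin} on $\R$. We apply
\eqref{key} on $[t-T,t]$, take the supremum in $t$ and absorb
$\frac14[Z]_2$. The result is
\begin{equation}\label{full}
[Z]_2\le2K\left([Z]_{-2}+[G]_2\right).
\end{equation}

We claim that the distributional time derivatives of any full trajectory
$U$ in $\frA$ satisfy
\begin{equation}\label{Uk}
[U^{(k)}]_2\le C_k,\qquad k\ge0,
\end{equation}
with $C_k$ independent of $U$. This is clear for $k=0$. Assume it for all
orders up to $k$. Differentiating \eqref{abs} $k$ times, we get a bound
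for $[U^{(k+1)}]_{-2}$. For $\delta>0$ put
\[
Z=\frac{U(\cdot+\delta)-U}{\delta},\qquad M=\frac{U(\cdot+\delta)+U}2 .
\]
By \eqref{mid} and the Leibniz rule, $Z^{(k)}\in L_\infty(\R;X_2)$ solves
\eqref{lin} with this $M$ and with
\[
G=\sum_{j=1}^k\binom kjB\big(M^{(j)},Z^{(k-j)}\big).
\]
A difference quotient is an average of the derivative. Hence
$[Z^{(k)}]_{-2}\le[U^{(k+1)}]_{-2}$, and $[Z^{(k-j)}]_2\le C_{k-j+1}$ for
$1\le j\le k$. By \eqref{B} the latter bounds $[G]_2$. Thus \eqref{full}
bounds $[Z^{(k)}]_2$ independently of $\delta$ and $U$. The weak-$*$
limit $\delta\to0$ gives \eqref{Uk} for $k+1$.

\subsection{Spatial regularity}\label{s:space}

For a function built from a full trajectory in $\frA$, membership in
$C_b^\infty(X)$ will mean that it lies in $C^\infty(\R;X)$ and that each
time derivative is bounded independently of the trajectory. By
\eqref{Uk}, $n,E\in C_b^\infty(\coH_2)$. We write the equations as
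\[
n=L^{-1}\left(f+\Delta|E|^2-n_{tt}-\alpha n_t\right),\qquad
E=L^{-1}\left(iE_t+i\ga E-nE-g\right).
\]
Both brackets belong to $C_b^\infty(\coH)$, so
$n,E\in C_b^\infty(\coH_4)$. This proves statements (4) and (2).

Let $f,g\in C^\infty(\overline\Om)$. If $n,E\in C_b^\infty(H^k(\Om))$ for
an integer $k\ge2$, then the brackets belong to
$C_b^\infty(H^{k-2}(\Om))$, and elliptic regularity gives
$n,E\in C_b^\infty(H^{k+2}(\Om))$. Induction and the Sobolev embeddings
prove statement~(5).

\subsection{Attraction of semi-strong solutions}

Let $\sD$ be bounded in $\cH_*$. Its forward orbit is bounded in $\cH$ by
\eqref{apr} and dissipativity, and then in $\cH_*$ by \eqref{E4}. Let $R$
bound this orbit and $\frA$ in $\cH_*$. For $Y\in\sD$ and $t\ge\tau>0$ we
apply \eqref{star} on $[0,\tau]$ to $S_{t-\tau}Y$ and to a point of
$\frA$ nearest to it in $\cH$. Since $\frA$ is invariant,
\[
\dist_{\cH_*}(S_tY,\frA)\le
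2CRe^{-\ga\tau}+C_{\tau,R}\dist_\cH(S_{t-\tau}Y,\frA).
\]
Letting first $t\to\infty$ and then $\tau\to\infty$, we see that $\frA$
attracts $\sD$ uniformly in $\cH_*$.

Finally, let $Z=(m_t;m;w)$ be the difference of two full trajectories in
$\frA$. By \eqref{Uk} and \eqref{mw},
$\|w_t\|^2\le\|w_t\|_2\|w_t\|_{-2}\le C|Z|_2$. With \eqref{ell} at $t=0$
this gives
\[
\|Y^1-Y^2\|_{\cH_*}\le C\|Y^1-Y^2\|_\cH^{1/2},\qquad Y^1,Y^2\in\frA .
\]
Hence $\frA$ is compact in $\cH_*$, and its fractal dimension there is at
most $2\log_2\nu$. This proves statement (3), and with it
Theorem~\ref{th:attr}. \hfill$\square$

\end{document}
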